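\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,total={140mm,222mm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\vect}[1]{\bm{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Strategic Facility Location in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In strategic facility location, $n$ agents report points of $\RR^d$, and a
randomized mechanism opens one facility. No agent should be able to lower her
expected distance to the facility by lying, and the goal is to minimize the
expected largest agent-facility distance. Following a single agent gives a
$2$-approximation. For every fixed $d\ge2$, it was open whether this factor can
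be improved by a constant independent of $n$.

We show that the answer depends on the dimension. For every $d\ge84$, the optimal
ratio tends to exactly $2$ as $n$ grows. Earlier lower bounds approached $2$ only
when the dimension also tended to infinity. On the plane, in contrast, there is a
truthful mechanism with ratio at most $2-\varepsilon_0$ for all $n$, where
$\varepsilon_0>0$ is a very small absolute constant. Earlier mechanisms gained
only $O(1/n)$.
\end{abstract}

\section{Introduction}

Procaccia and Tennenholtz~\cite{PT} proposed to measure how much efficiency is
lost when agents must be kept honest without payments, and their first example was
facility location. Each agent has a private position and wants the facility to be
close to it. A mechanism is \emph{truthful} if reporting this position always
minimizes her expected distance to the facility. We study the \emph{egalitarian
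cost}, that is, the expected distance from the facility to the farthest agent.

A dictator, who receives the facility at her reported position, is a truthful
$2$-approximation in any metric space. On the line, no deterministic mechanism
does better, while the optimal randomized ratio is $3/2$~\cite{PT}. In $\RR^d$
with $d\ge2$, the known improvements vanish as the population grows. The Centroid
mechanism has ratio $2-1/n$~\cite{TYZ}, and Nguy\~{\^e}n, Perotin and
Simon~\cite{NPS} obtain $2-(3-\sqrt2)/(n+2)$ on the plane. On the other side, three
recent papers~\cite{HI,BT,NPS} prove lower bounds that tend to $2$ when $n$ and $d$
both tend to infinity. For each fixed $d$, these bounds stay a constant away
from~$2$. Hastings and Ivkov~\cite{HI} ask whether $2-o_n(1)$ is the correct bound
in every dimension $d\ge2$.

We show that this bound is correct in all dimensions from $84$ on, and that it is
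not correct on the plane.

\subsection{Summary of contributions}

Our first result removes the dimension-dependent error term from the lower bounds
of~\cite{HI,BT,NPS}. Those constructions repeatedly split a group of agents along
new orthogonal directions, so they stop when the directions run out. Ours stays in
an orthant and reuses the same $84$ coordinates forever, see
Section~\ref{sec:lb}.

\begin{theorem}\label{th:lb}
Let $d\ge84$. Every truthful randomized mechanism for $n$ agents in $\RR^d$ has
approximation ratio at least $2-18\,n^{-2/(d+18000)}$. In particular, the best
ratio achievable for all $n$ in $\RR^d$ is exactly $2$.
\end{theorem}

Our second result is a constant improvement on the plane. The mechanism is a small
perturbation of a dictatorship. It uses a second agent, the \emph{witness}, to
learn a half-plane containing the optimal facility. We first write down the
expected distance that each point of the plane should have to the facility, and
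then show that some lottery realizes these distances, see Section~\ref{sec:ub}.

\begin{theorem}\label{th:ub}
There is an absolute constant $\varepsilon_0>0$ such that, for every $n$, some
truthful randomized mechanism for $n$ agents in $\RR^2$ has approximation ratio at
most $2-\varepsilon_0$.
\end{theorem}

Two questions remain open. We do not decide whether the factor $2$ can be beaten
by a constant when $3\le d\le83$. We also do not determine the optimal ratio on the
plane: our $\varepsilon_0$ is extremely small, and the best lower bound is still
$1.6054$~\cite{NPS,BT}.

\subsection{Closest works}

Gomes, Klumper, Sch\"afer and Schl\"oter~\cite{GKSS} prove the lower bound
$1+\sqrt{d/(2(d+1))}$ for large $n$. They move a group of colocated agents and then
spread it over a sphere, and we use both steps (Lemma~\ref{lem:move}). Recursive
splitting gives the bounds $2-O(1/\sqrt d)$ of Barak and Talgam-Cohen~\cite{BT},
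$2-O(\log d/d)$ of~\cite{NPS}, and $2-e^{-\Theta(\sqrt d)}$ of~\cite{HI}, which was
the strongest. Each of these papers has an averaging inequality of the kind proved
in Lemma~\ref{lem:simplex}. Comparing the expected distance from a point to the
facility with the norm of that point also appears in~\cite{HI}. What we add is an
inversion that makes this comparison concave, and a second kind of split that
frees used coordinates.

Our mechanism uses the lifted bounding box of~\cite{GKSS,NPS}. In those papers the
facility is placed in an additional dimension. Here the lift only appears in
formulas, and the facility stays on the plane. The lottery that we use along a ray
is a relative of the mechanism of~\cite{PT} for the line.

\subsection{Related Work}

Deterministic truthful rules on the line go back to Moulin~\cite{Moulin}. Alon,
Feldman, Procaccia and Tennenholtz~\cite{AFPT} proved a randomized lower bound of
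$2-o(1)$ on trees, also by a recursive construction. Balkanski, Gkatzelis and
Shahkarami~\cite{BGS} studied the plane with and without predictions. Constant
improvements over deterministic mechanisms on the plane were known for two
agents~\cite{GKSS,NPS}, for the sum of distances~\cite{Barak}, and for the largest
\emph{expected} distance~\cite{BT}, which is a weaker objective than ours. The
survey~\cite{survey} covers many other variants.

\subsection{Preliminaries}

We write $|\cdot|$ for the Euclidean norm. Given a profile
$\vect x=(x_1,\dots,x_n)\in(\RR^d)^n$, a mechanism outputs a random point
$F\in\RR^d$. For $p\in\RR^d$, let $u_{\vect x}(p)=\E|F-p|$. The mechanism is
truthful if $u_{\vect x}(x_i)\le u_{\vect x'}(x_i)$ whenever $\vect x'$ differs from
$\vect x$ only in the report of agent $i$. It has ratio at most $\alpha$ if
$\E[\max_i|F-x_i|]\le\alpha\cdot\OPT(\vect x)$ for all $\vect x$, where
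$\OPT(\vect x)$ is the radius of the smallest ball containing the reports. The
center of this ball lies in the convex hull of the reports. We assume no anonymity,
continuity or invariance.

\section{\texorpdfstring{A tight lower bound in $\RR^d$ for $d\ge84$}{A tight lower bound in dimension at least 84}}
\label{sec:lb}

Throughout this section, we fix a truthful mechanism with ratio at most
$2-2\varepsilon$, where $0<\varepsilon\le1/2$. We show that $n$ is bounded in terms
of $\varepsilon$ and $d$.

\subsection{Deficits and inversion}

For $p\neq0$, let $p^*=p/|p|^2$. We describe profiles in inverted coordinates: an
agent \emph{sits at} $p$ if she reports $p^*$. The \emph{deficit} of $p$ is
\[
 D_{\vect x}(p)=1-\frac{u_{\vect x}(p^*)}{|p^*|}\le1 .
\]
For $z\ne0$ we have $|p|\,|z-p^*|=|z|\,|p-z^*|$, since both sides have square
$1-2\ip pz+|p|^2|z|^2$. Therefore
\begin{equation}\label{eq:deficit}
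 D_{\vect x}(p)=\E\bigl[\,|F|\,\bigl(|F^*|-|p-F^*|\bigr)\bigr],
\end{equation}
where the integrand is $0$ when $F=0$. In particular, $D_{\vect x}$ is concave.

We say that $p$ \emph{covers} $q$ if $2\ip pq\ge|p|^2$. By the same identity, this
is equivalent to $|q^*-p^*|\le|p^*|$. Covering is preserved when $p$ and $q$ are
scaled by the same factor. Let $Q=\lceil(3/\sqrt\varepsilon)^d\rceil$.

\begin{lemma}[after~\cite{GKSS}]\label{lem:move}
\begin{enumerate}
\item[(a)] If some agents sitting at $p$ change their reports, the deficit of $p$
does not increase.
\item[(b)] If at least $Q$ agents sit at $p$, and $p$ covers the positions at which
all the others sit, then $D_{\vect x}(p)\ge\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), change the reports one at a time. By truthfulness, no change decreases the
expected distance from the facility to $p^*$.

For (b), let $r=|p^*|$. A maximal $\sqrt\varepsilon$-separated subset $\Theta$ of
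the unit sphere has at most $(1+2/\sqrt\varepsilon)^d\le Q$ points, by comparing
volumes. Every unit vector has inner product at least $1-\varepsilon$ with some
point of $\Theta$. Let $|\Theta|$ of the agents report the points $p^*+r\theta$,
$\theta\in\Theta$, and call the new profile $\vect x'$. All reports are within
distance $r$ of $p^*$, so $\OPT(\vect x')\le r$. Every $z\in\RR^d$ is at distance
at least $|z-p^*|+(1-\varepsilon)r$ from one of the new reports. Hence
$u_{\vect x'}(p^*)+(1-\varepsilon)r\le(2-2\varepsilon)r$, that is,
$D_{\vect x'}(p)\ge\varepsilon$. We conclude by (a).
\end{proof}

The next lemma shows that splitting along a simplex reduces the deficit by a
constant factor.

\begin{lemma}\label{lem:simplex}
Let $e_1,\dots,e_\ell$ be orthonormal with mean $\bar e$, where $\ell\ge3$. Let
$r>0$, and suppose that $m$ and the points $t_j=m+r(e_j-\bar e)$ are nonzero. With
$G=1+r^2(1-3/\ell)/|m|^2$, every profile satisfies
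\[
 \frac1\ell\sum_{j=1}^\ell D_{\vect x}(t_j/G)\le\frac{D_{\vect x}(m)}G .
\]
\end{lemma}

\begin{proof}
We first show that, for all $\xi\in\RR^d$,
\begin{equation}\label{eq:average}
 \frac1\ell\sum_j|\xi-e_j|\ge\sqrt{|\xi-\bar e|^2+1-3/\ell}.
\end{equation}
Let $\rho_j=|\xi-e_j|$ and $\rho=\sqrt{|\xi|^2+1}$. Then
$\rho_j^2-\rho^2=-2\ip\xi{e_j}$, and
\[
 \rho_j+\rho\ge\bigl||\xi|-1\bigr|+\frac{|\xi|+1}{\sqrt2}\ge\sqrt2\,|\xi| .
\]
It follows that $\sum_j(\rho_j-\rho)^2\le2$, so the variance of the $\rho_j$ is at
most $2/\ell$. The mean of the $\rho_j^2$ is $|\xi-\bar e|^2+1-1/\ell$, which
gives~\eqref{eq:average}.

Let $\lambda=1/G$, so that $\lambda^2r^2(1-3/\ell)=\lambda(1-\lambda)|m|^2$. For
every $z$, a scaled copy of~\eqref{eq:average} gives
\begin{align*}
 \frac1\ell\sum_j|\lambda t_j-z|
 &\ge\sqrt{|\lambda m-z|^2+\lambda(1-\lambda)|m|^2}\\
 &=\sqrt{\lambda|m-z|^2+(1-\lambda)|z|^2}\;\ge\;\lambda|m-z|+(1-\lambda)|z| .
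\end{align*}
Thus the mean of $|z|-|\lambda t_j-z|$ is at most $\lambda(|z|-|m-z|)$. Take
$z=F^*$ and use~\eqref{eq:deficit}.
\end{proof}

\subsection{A construction that reuses its coordinates}

All positions below lie in the span of the first $84$ basis vectors. A
\emph{state} is a tuple $J=(j_0,\dots,j_{11})$ of distinct indices in
$\{1,\dots,84\}$, listing the most recently used coordinates. Each state defines
three vectors $t_J$, $m_J$ and $f_J$, with the following entries. The last column
applies to the $72$ indices outside $J$.
\begin{center}\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|cccccccccccc|c}
 &$j_0$&$j_1$&$j_2$&$j_3$&$j_4$&$j_5$&$j_6$&$j_7$&$j_8$&$j_9$&$j_{10}$&$j_{11}$&other\\\hline
$t_J$ &78&70&62&54&46&38&30&26&22&18&14&10&6\\
$m_J$ &70&62&54&46&38&30&26&22&18&14&10&6&7\\
$3f_J$&338&314&290&266&242&218&142&130&118&106&94&82&5
\end{tabular}
\end{center}
For $j\notin J$, let $jJ=(j,j_0,\dots,j_{10})$, and let $\bar e$ be the mean of the
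$72$ basis vectors $e_j$ with $j\notin J$. The table gives
\begin{equation}\label{eq:splits}
 t_J=\tfrac{13}{16}m_J+\tfrac3{16}f_J,\qquad t_{jJ}=m_J+72(e_j-\bar e),
\end{equation}
as well as $|t_J|^2=26576$, $|m_J|^2=21464$ and $|3f_J|^2=553368$. We apply
Lemma~\ref{lem:simplex} with $\ell=r=72$, so that
\[
 G=1+\frac{72\cdot69}{21464}=\frac{26432}{21464}>1.23,
 \qquad
 \beta:=\frac{13}{16}\,G=\frac{21476}{21464}>1 .
\]
The first split in~\eqref{eq:splits} frees the oldest coordinate and multiplies the
deficit by at most $16/13$. The second uses a new coordinate and divides the
deficit by $G$. Since $\beta>1$, a full round makes progress.

For the first split to work, the agents left behind in earlier rounds must remain
covered. Call $J'$ an \emph{$a$-predecessor} of $J$ if $j'_i=j_{i+a}$ for all
$0\le i\le11-a$. Call it a \emph{near $a$-predecessor} if this holds for all
$1\le i\le11-a$. Both conditions are empty when $a\ge12$.

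\begin{lemma}\label{lem:cover}
Each of $f_J$ and $t_J$ covers the following points:
\begin{itemize}
\item $G^af_{J'}$, for every $a\ge1$ and every $a$-predecessor $J'$ of $J$;
\item $G^at_{J'}$, for every $a\ge0$ and every near $a$-predecessor $J'$ of $J$.
\end{itemize}
Moreover, $f_J$ covers $m_J$.
\end{lemma}

\begin{proof}
Let $\vect 1$ be the all-ones vector of $\RR^{84}$. Write
$t_J=6\cdot\vect1+\sum_iv_ie_{j_i}$ and $3f_J=5\cdot\vect1+\sum_iw_ie_{j_i}$, where
\begin{align*}
 (v_0,\dots,v_{11})&=(72,64,56,48,40,32,24,20,16,12,8,4),\\
 (w_0,\dots,w_{11})&=(333,309,285,261,237,213,137,125,113,101,89,77),
\end{align*}
and $v_i=w_i=0$ for $i\ge12$. These sequences are nonincreasing, with sums $396$
and $2280$. Expand the inner products, and drop the nonnegative terms that come
from further coincidences between indices. For $J'$ as in the statement, we get
\begin{align*}
 \ip{3f_{J'}}{3f_J}&\ge S_1(a):=24900+\textstyle\sum_{i\ge0}w_iw_{i+a},\\
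 \ip{t_{J'}}{3f_J}&\ge S_2(a):=18180+\textstyle\sum_{i\ge1}v_iw_{i+a},\\
 \ip{3f_{J'}}{t_J}&\ge S_3(a):=18180+\textstyle\sum_{i\ge0}w_iv_{i+a},\\
 \ip{t_{J'}}{t_J}&\ge S_4(a):=7776+\textstyle\sum_{i\ge1}v_iv_{i+a}.
\end{align*}
It suffices to show that $G^aS_k(a)$ is at least $|3f_J|^2/2$, $|3f_J|^2/6$,
$3|t_J|^2/2$ and $|t_J|^2/2$ for $k=1,2,3,4$ respectively. Each $S_k$ is
nonincreasing. On a range of values of $a$, we may therefore bound $G^a\ge1.23^a$
at the left end and $S_k(a)$ at the right end:
\begin{center}\small
\begin{tabular}{c|c|c|l}
$k$&target&range of $a$&lower bound on $G^aS_k(a)$\\\hline
1&276684&$1$ to $4$&$1\cdot311420$\\
 &&$5$ to $8$&$2.81\cdot139200$\\
 &&$9$ to $11$&$6.44\cdot50541$\\
 &&$\ge12$&$11.9\cdot24900$\\\hline
2&92228&$0$&$1\cdot92568$\\
 &&$1$&$1.23\cdot83876$\\
 &&$2$ to $3$&$1.51\cdot65904$\\
 &&$4$ to $6$&$2.28\cdot43380$\\
 &&$7$&$4.25\cdot38420$\\
 &&$\ge8$&$5.23\cdot18180$\\\hline
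3&39864&$1$ to $3$&$1\cdot73152$\\
 &&$\ge4$&$2.28\cdot18180$\\\hline
4&13288&$0$ to $2$&$1\cdot17024$\\
 &&$\ge3$&$1.86\cdot7776$
\end{tabular}
\end{center}
Every product exceeds its target. Finally,
$\ip{m_J}{3f_J}\ge18180+\sum_{i\ge1}v_iw_{i-1}\ge S_2(0)$, so $f_J$ covers $m_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lb}]
Let $K=\lfloor\ln(1/\varepsilon)/\ln\beta\rfloor+1$, and suppose that
$n\ge144^KQ$. We build profiles $\vect x^0,\dots,\vect x^K$ and states
$J_0,\dots,J_K$. In $\vect x^k$, an \emph{active} group of at least $144^{K-k}Q$
agents sits at $G^{-k}t_{J_k}$. Let $D_k$ be the deficit of this point in
$\vect x^k$. Initially, $J_0$ is arbitrary and all agents are active.

Round $k<K$ has two steps, in which groups are divided as evenly as possible. Write
$J=J_k$.
\begin{enumerate}
\item Move half of the active group to $G^{-k}f_J$ and the other half to
$G^{-k}m_J$. Call this profile $\vect y$.
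\item Divide the second half among the $72$ points $G^{-k-1}t_{jJ}$, $j\notin J$.
This gives $\vect x^{k+1}$. The group whose point has the smallest deficit in
$\vect x^{k+1}$ becomes active, and $J_{k+1}$ is the corresponding state.
\end{enumerate}
In $\vect x^k$, an inactive agent sits either at $G^{-i}f_{J_i}$ for some $i<k$, or
at $G^{-i}t_{J'}$ for some $i\le k$ and some $J'$ that differs from $J_i$ only in
its first entry. Here $J_i$ is a $(k-i)$-predecessor of $J_k$, and $J'$ is a near
$(k-i)$-predecessor.

By Lemma~\ref{lem:cover}, the point $G^{-k}f_J$ covers all positions in $\vect y$.
At least $Q$ agents sit there, so its deficit in $\vect y$ is positive by
Lemma~\ref{lem:move}(b). Lemma~\ref{lem:move}(a), concavity and
Lemma~\ref{lem:simplex} now give
\[
 D_k\ge D_{\vect y}(G^{-k}t_J)
 \ge\tfrac{13}{16}D_{\vect y}(G^{-k}m_J)
 \ge\tfrac{13}{16}D_{\vect x^{k+1}}(G^{-k}m_J)
 \ge\beta D_{k+1}.
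\]
Since $D_0\le1$, we get $D_K\le\beta^{-K}<\varepsilon$. But the last active point
covers all positions in $\vect x^K$ by Lemma~\ref{lem:cover}, and at least $Q$
agents sit there. Hence $D_K\ge\varepsilon$, a contradiction.

We have $\ln\beta\ge12/21476$, so $\ln144/\ln\beta<9000$. Therefore
\[
 n<144^KQ\le288\cdot3^d\,\varepsilon^{-d/2-9000}\le(9/\varepsilon)^{d/2+9000},
\]
which gives $2\varepsilon<18\,n^{-2/(d+18000)}$. A dictator provides the matching
upper bound of $2$.
\end{proof}

\section{\texorpdfstring{A better algorithm for $n$ agents on the Euclidean plane}{A better algorithm for n agents on the Euclidean plane}}
\label{sec:ub}

We use agent~1 as an anchor, and take her report as the origin. If $c$ is the
optimal facility, then
\begin{equation}\label{eq:center}
 \E\bigl[\max_i|F-x_i|\bigr]\le\OPT+u_{\vect x}(c).
\end{equation}
Placing the facility at the anchor already beats $2$, unless the anchor is close to
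the boundary of the optimal disk. In that case, every report $y$ that is not too
close to the anchor satisfies $\ip cy\ge0$. Given such a direction, a simple lottery
improves on the anchor. The difficulty is to select $y$ truthfully. We take the
first agent whose distance from the anchor exceeds a small threshold, and we make
all closer agents exactly indifferent to this choice.

Write $|v|_\zeta=\sqrt{|v|^2+\zeta^2}$. Let $[a_1^-,a_1^+]\times[a_2^-,a_2^+]$ be the
bounding box of the reports, with center $b$ and half-diagonal $H$. For a point $x$
with coordinates $x^{(1)},x^{(2)}$, its distance to the lifted box center
of~\cite{GKSS,NPS} is $N(x)=|x-b|_H$. Equivalently,
\begin{equation}\label{eq:box}
 N(x)^2=\frac12\sum_{k=1}^2\bigl((x^{(k)}-a_k^-)^2+(x^{(k)}-a_k^+)^2\bigr).
\end{equation}
The function $N$ is $1$-Lipschitz and at least $H$, and it is at most $\sqrt2H$ on
the box. Since the box contains the origin, $|b|\le H$ and
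$H/\sqrt2\le\max_i|x_i|\le2H$. For a unit vector $\theta$, let
$h(\theta)=\max_i\ip{x_i}\theta\in[0,2H]$.

\subsection{Realizing prescribed expected distances}

A function $f:\RR^2\to\RR$ is \emph{realizable with mass $M$} if
\[
 f(x)=\int\bigl(|x-z|-|x|\bigr)\,d\nu(z)
\]
for a nonnegative measure $\nu$ with finite first moment and total mass at most $M$.
Such a function is $2M$-Lipschitz and satisfies $f\le f(0)$. For $0<\eta\le1/M$,
draw a point according to $\eta\nu$, and output the origin with the remaining
probability. The expected distance from $x$ to this lottery is $|x|+\eta f(x)$.
Nonnegative mixtures of realizable functions are realizable, and their masses add.

We need two facts from classical potential theory. We write $\|g\|$ for the largest
supremum norm of a partial derivative of $g$ of order at most $4$, including
order~$0$.

\begin{lemma}\label{lem:potential}
\begin{enumerate}
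\item[(a)] For $t>0$, the function $|x-z_0|_t$ is the expected distance from $x$ to
a point with probability density $\frac{3t^3}{2\pi}\,|z-z_0|_t^{-5}$.
\item[(b)] If $g$ is smooth and supported in $\{|x|\le\varrho\}$, then
$g(x)=\int|x-z|\,k(z)\,dz$ for a function $k$ with $\int k=0$ and
$|k(z)|\le C_\varrho\|g\|(1+|z|)^{-5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we may take $z_0=0$ and $t=1$. The density integrates to $1$. Under
stereographic projection, the uniform distribution on the unit sphere has density
$\pi^{-1}|z|_1^{-4}$, and the chordal distance is $2|x-z|/(|x|_1|z|_1)$. The mean
chordal distance from any point of the sphere is $4/3$, which is the claimed
identity.

For (b), let $k=-(4\pi^2)^{-1}\,|\cdot|^{-1}*\Delta^2g$. It is bounded by a multiple
of $\|g\|$. Away from the support of $g$, we integrate by parts and use
$\Delta^2|z|^{-1}=9|z|^{-5}$, which gives the decay. The Fourier transform of
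$|\cdot|^{-1}$ is $2\pi/|\xi|$, so $\hat k=-|\xi|^3\hat g/(2\pi)$. In particular,
$\int k=0$ and $\int z\,k(z)\,dz=0$. Let $U=|\cdot|*k$. Then
$\Delta U=|\cdot|^{-1}*k$ has Fourier transform $-|\xi|^2\hat g$, so $U-g$ is
harmonic. Moreover,
\[
 U(x)=\int\bigl(|x-z|-|x|+\ip z{x/|x|}\bigr)k(z)\,dz
\]
tends to $0$ at infinity, by dominated convergence. Hence $U=g$.
\end{proof}

Suppose that $H>0$. For $0<\epsilon\le1$ and $y\in\RR^2$, define
\[
 E_{\epsilon,y}(x)=|x-y|_{\epsilon N(x)}-\sqrt{1+\epsilon^2}\,|x|,
 \qquad E_\epsilon=E_{\epsilon,0}.
\]
Completing the square gives
$|x-y|_{\epsilon N(x)}=\sqrt{1+\epsilon^2}\,|x-z_0|_t$, where
\[
 z_0=\frac{y+\epsilon^2b}{1+\epsilon^2},\qquad
 t^2=\frac{\epsilon^2H^2}{1+\epsilon^2}+\frac{\epsilon^2|y-b|^2}{(1+\epsilon^2)^2}.
\]
By Lemma~\ref{lem:potential}(a), $E_{\epsilon,y}$ is realizable with mass $2$, and
$N-|\cdot|$ is realizable with mass $1$. These functions can absorb any smooth bump.

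\begin{lemma}\label{lem:absorb}
For each $\varrho$ there is a constant $K_\varrho$ with the following property. Let
$H=1$, let $y$ lie in the box, and let $0<\epsilon\le1$. Let $g$ be smooth and
supported in $\{|x|\le\varrho\}$, and let $\Lambda\ge K_\varrho\|g\|$. Then
\[
 \frac\Lambda\epsilon E_{\epsilon,y}(x)+g\Bigl(\frac{x-y}\epsilon\Bigr)
 \qquad\text{and}\qquad
 \Lambda\bigl(N(x)-|x|\bigr)+g(x)
\]
are realizable, with masses $2\Lambda/\epsilon$ and $\Lambda$ respectively.
\end{lemma}

\begin{proof}
As $|y-b|\le1$, we have $|z_0-y|\le\epsilon$ and
$\epsilon^2/2\le t^2\le2\epsilon^2$. The density realizing $E_{\epsilon,y}$ is
therefore at least an absolute constant times
$\epsilon^{-2}(1+|z-y|/\epsilon)^{-5}$. The bump is represented by the signed
density $\epsilon^{-3}k((z-y)/\epsilon)$ of Lemma~\ref{lem:potential}(b), which has
total mass zero. The combined density is nonnegative if $K_\varrho$ is large
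enough. The second function is treated in the same way, with $z_0=b$ and $t=1$.
\end{proof}

\subsection{A lottery on three rays}

Let $\delta=1/320$ and $\gamma=\delta/80$. For a unit vector $\theta$ and $T\ge0$,
consider the lottery that outputs $\delta T\theta$ with probability $1-\delta/2$,
and $(2-\delta)T\theta$ otherwise. For an agent at $x$ lifted to height $\zeta$, its
cost is
\[
 P_\zeta(x,\theta,T)=\bigl(1-\tfrac\delta2\bigr)\,|x-\delta T\theta|_\zeta
 +\tfrac\delta2\,|x-(2-\delta)T\theta|_\zeta .
\]
This function is $1$-Lipschitz in $x$ and in $\zeta$, and $2\delta$-Lipschitz in
$T$.

\begin{lemma}\label{lem:peak}
Fix the reports of all agents except agent $i$, who is located at $x$.
\begin{enumerate}
\item[(a)] The truthful report minimizes $N(x)$.
\item[(b)] For $\zeta>0$, the function $T\mapsto P_\zeta(x,\theta,T)$ is
nonincreasing for $T\le\ip x\theta$ and nondecreasing for $T\ge\ip x\theta$. Hence,
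if $i\ge2$, the truthful report minimizes $P_\zeta(x,\theta,h(\theta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is from~\cite{GKSS,NPS}: the truthful report minimizes each of the four
squares in~\eqref{eq:box}. For (b), let $a=\ip x\theta$ and
$\psi(t)=t/\sqrt{t^2+|x|^2-a^2+\zeta^2}$. Then
\[
 \partial_TP_\zeta=\delta\bigl(1-\tfrac\delta2\bigr)
 \bigl(\psi(\delta T-a)+\psi((2-\delta)T-a)\bigr).
\]
Since $\psi$ is odd and increasing, this has the sign of $T-a$. Let $T_0$ be the
largest value of $\ip{x_j}\theta$ over $j\ne i$. Every report gives
$h(\theta)\ge T_0$, and the truthful one gives $h(\theta)=\max(T_0,a)$.
\end{proof}

Given a unit vector $e$, let $\theta$ equal $e$ with probability $2/5$, and each of
the two unit vectors orthogonal to $e$ with probability $3/10$. Define
\[
 V(x,\zeta,e)=\E_\theta\,P_\zeta\bigl(x,\theta,h(\theta)\bigr)-|x|_\zeta .
\]
We have $|V|\le4\delta H\le H$. The next lemma is where the dimension matters: only
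two directions are orthogonal to $e$.

\begin{lemma}\label{lem:gain}
Suppose that $\OPT=1$, and that the optimal facility $c$ satisfies
$|c|\ge1-\tau>0$ and $\ip ce\ge0$. Then $V(c,\zeta,e)\le-\gamma+3\tau+\zeta$ for all
$\zeta>0$.
\end{lemma}

\begin{proof}
Let $\hat c=c/|c|$, and note that $|c|\le1$. We have
$\ip c\theta\le h(\theta)\le1+\ip c\theta$. By Lemma~\ref{lem:peak}(b) and the
Lipschitz bounds,
\[
 P_\zeta\bigl(c,\theta,h(\theta)\bigr)\le P_0(\hat c,\theta,1+t)+2\tau+\zeta,
 \qquad t=\ip{\hat c}\theta .
\]
For $T=1+t\le2$, we have $|\hat c-\delta T\theta|\le1-\delta Tt+2\delta^2$ and
$|\hat c-(2-\delta)T\theta|\le\sqrt{5+4t}+2\delta$. Thus
\[
 P_0(\hat c,\theta,1+t)\le1+\tfrac\delta2\,j(t)+4\delta^2,
 \qquad j(t)=\sqrt{5+4t}-1-2t-2t^2 .
\]
The three values of $t$ are $a=\ip{\hat c}e\in[0,1]$ and $\pm\sqrt{1-a^2}$. Using
$\sqrt{5+4a}\le(7+2a)/3$ and $\sqrt{9+16a^2}\le3+2a$, we obtain
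\begin{align*}
 j(a)&\le\tfrac43-\tfrac43a-2a^2,\\
 j\bigl(\sqrt{1-a^2}\bigr)+j\bigl(-\sqrt{1-a^2}\bigr)
 &=\sqrt{10+2\sqrt{9+16a^2}}-6+4a^2\le-2+\tfrac a2+4a^2 .
\end{align*}
Hence $\E_\theta\,j(t)\le-\frac1{15}-\frac{23}{60}a+\frac25a^2$. This convex function
is at most $-1/20$ at both ends of $[0,1]$. Therefore
$\E_\theta P_0\le1-\delta/40+4\delta^2=1-\gamma$. Finally, $|c|_\zeta\ge1-\tau$.
\end{proof}

\subsection{The \emph{Witness} mechanism}

Fix a smooth function $\chi:\RR^2\to[0,1]$ that equals $1$ for $|x|\le1$ and $0$ for
$|x|\ge2$. Fix also a smooth probability density $\varphi$ supported in $[1,2]$. We
choose the following constants, in this order. None depends on $n$ or on the
profile.
\begin{itemize}
\item $A\ge\max(3,5\sup|\nabla\chi|)$ is large enough for Lemma~\ref{lem:realize}.
\item $\kappa=\gamma/32$, \ $\sigma=\gamma/(128A)$, \ $B=A/\sigma$, \ $R=60B/\kappa$.
\item $C_1$ is large enough in terms of $\sigma$ for Lemma~\ref{lem:realize}.
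\item $L\ge1$ is large enough for Lemma~\ref{lem:realize}. With
$I=[e^{-2L},2Re^{-L}]$, it also satisfies
\begin{equation}\label{eq:L}
 2Re^{-L}\le\tfrac12,\qquad C_1|I|\le\tfrac\gamma{64},\qquad
 \kappa L\ge(1+2B)\textstyle\int|\varphi'| .
\end{equation}
\end{itemize}

Suppose that $H>0$. For a threshold $s>0$, the \emph{witness} $y_s$ is the first
report, in the order of the agents, whose norm exceeds $s$. For $r>0$ and $y\ne0$,
let
\[
 W(x,r,y)=\Bigl(1-\chi\Bigl(\frac{x-y}{\sigma r}\Bigr)\Bigr)
 V\Bigl(x,\sigma r,\frac y{|y|}\Bigr)+B\bigl(|x-y|_{\sigma r}-|x|_{\sigma r}\bigr).
\]
The first term runs the three-ray lottery in the direction of the witness, but
hides its effect from her. The second term rewards her for being accurate. If there
is no witness for $s$, we set $W(x,r,y_s)=0$. In all cases,
\begin{equation}\label{eq:Wbound}
 |W(x,r,y_s)|\le(1+2B)H .
\end{equation}

We average over thresholds with the weight
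$\omega(s,r)=\varphi(\ln(r/s)/L)/(Ls)$. This is a probability density in $s$,
supported in $[e^{-2L}r,e^{-L}r]$, and it varies slowly with $r$. Define
\begin{align*}
 \Gamma(x,r)&=\int_0^\infty\omega(s,r)\bigl(1-\chi(x/s)\bigr)W(x,r,y_s)\,ds+S(x,r),\\
 S(x,r)&=(B+1)\bigl(|x|_{\sigma r}-\sqrt{1+\sigma^2}\,|x|\bigr)\\
 &\qquad+C_1\int_I\bigl(|x|_{\epsilon r}-\sqrt{1+\epsilon^2}\,|x|\bigr)
 \frac{d\epsilon}{\epsilon^2}+\kappa\,(r-|x|).
\end{align*}
The factor $1-\chi(x/s)$ makes agents of norm at most $s$ indifferent to the witness
$y_s$. The function $S$ does not depend on the profile. It supplies the mass needed
to absorb the cutoffs.

\begin{lemma}\label{lem:realize}
There is a constant $M$ such that every profile with $H>0$ has a function $\Phi$,
realizable with mass $M$, for which
\begin{enumerate}
\item[(a)] $\Phi(x)=\Gamma(x,N(x))$ whenever $|x|\le RH$, and
\item[(b)] $\Phi(x)\ge-10BH$ for all $x$.
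\end{enumerate}
\end{lemma}

\begin{proof}
The statement is invariant under scaling, so we assume that $H=1$. Then $N\ge1$, and
the derivatives of $N$ of orders $1$ to $4$ are bounded by an absolute constant.
Write $W_s(x)=W(x,N(x),y_s)$, and let $\Phi=\Phi_1+\Phi_2+\Phi_3$, where
\begin{align*}
 \Phi_1(x)&=\int\omega(s,1)\bigl(W_s(x)+(B+1)E_\sigma(x)\bigr)\,ds,\\
 \Phi_2(x)&=\kappa\bigl(N(x)-|x|\bigr)
 +\chi(x/R)\int\bigl(\omega(s,N(x))-\omega(s,1)\bigr)W_s(x)\,ds,\\
 \Phi_3(x)&=\int_I\Bigl(\frac{C_1}{s^2}E_s(x)-\omega(s,N(x))\,\chi(x/s)\,W_s(x)\Bigr)ds .
\end{align*}
If $|x|\le R$, then $1\le N(x)\le2R$, so $\omega(\cdot,N(x))$ is supported in $I$.
This proves~(a).

For (b), the terms containing $W_s$ contribute at least $-4(1+2B)$
by~\eqref{eq:Wbound}. We have $N(x)\ge|x|-1$, and the derivative of
$r\mapsto|x|_{\epsilon r}$ is at most $\epsilon^2$ for $r\le|x|$. Hence
$E_\epsilon\ge-\epsilon^2$. The remaining terms thus contribute at least
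$-(B+1)\sigma^2-C_1|I|-\kappa\ge-3$, and (b) follows.

We now show that each $\Phi_k$ is realizable with bounded mass.

\emph{The function $\Phi_1$.} The witness $y=y_s$ exists, because $s\le1/2$. With
$e=y/|y|$ and $\zeta=\sigma N(x)$, we have
\[
 W_s+(B+1)E_\sigma=\bigl(V(x,\zeta,e)+E_\sigma\bigr)
 +\Bigl(\frac A\sigma E_{\sigma,y}-g\Bigl(\frac{x-y}\sigma\Bigr)\Bigr),
\]
where
\[
 g(\xi)=\chi\Bigl(\frac{\xi}{N(y+\sigma\xi)}\Bigr)\,
 V\bigl(y+\sigma\xi,\ \sigma N(y+\sigma\xi),\ e\bigr).
\]
The first bracket is a convex combination of six functions $E_{\sigma,z}$, so it is
realizable. On the support of $g$ we have $|\xi|\le2(\sqrt2+\sigma|\xi|)$, and so
$|\xi|\le4$. The second factor of $g$ is at most $1$ in absolute value. It is also a
signed combination, of total weight $2$, of functions
\[
 \xi\longmapsto\sigma\,\bigl|\bigl(\xi+(y-z)/\sigma,\ N(y+\sigma\xi)\bigr)\bigr| ,
\]
where the norm is that of $\RR^3$. This norm has bounded derivatives of orders $1$
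to $4$ on the region where the last coordinate is at least $1$. Therefore $\|g\|$ is
bounded by an absolute constant, independent of $\sigma$. For large $A$, the second
bracket is realizable with mass $2B$ by Lemma~\ref{lem:absorb}.

\emph{The function $\Phi_3$.} On $\{|x|\le2\}$, the derivatives of $W_s$ of order at
most $4$ are bounded in terms of $\sigma$ alone. Those of
$x\mapsto s\,\omega(s,N(x))$ are bounded by an absolute constant. As $s\le1$, the
function $g_s(\xi)=\omega(s,N(s\xi))\,\chi(\xi)\,W_s(s\xi)$ satisfies
$\|g_s\|\le C(\sigma)/s$. Take $C_1\ge K_2\,C(\sigma)$. By Lemma~\ref{lem:absorb} with
$y=0$ and $\epsilon=s$, the integrand of $\Phi_3$ is realizable with mass
$2C_1/s^2$. This mass is integrable over $I$.

\emph{The function $\Phi_2$.} For $r\ge1$ and $1\le k\le4$, we have
$\int|\partial_r^k\omega(s,r)|\,ds\le C/(Lr^k)$ with $C$ absolute. The second term of
$\Phi_2$ is therefore a smooth function $g$, supported in $\{|x|\le2R\}$, with
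$\|g\|\le C(\sigma,R)/L$. For large $L$ we have $K_{2R}\|g\|\le\kappa$, and
Lemma~\ref{lem:absorb} applies.
\end{proof}

We can now define the mechanism. Let $C_2=S(0,1)$, and set
\[
 \tau=\min\Bigl(\frac{e^{-4L}}2,\frac\gamma{16B}\Bigr),\qquad
 \eta=\min\Bigl(\frac1{2M+C_2},\frac\tau{4C_2}\Bigr).
\]
If $H=0$, the \emph{Witness} mechanism outputs the common report, and we put
$\Phi=0$. Otherwise, let $\nu$ be the measure constructed in
Lemma~\ref{lem:realize}. The mechanism draws the facility according to $\eta\nu$,
and outputs the anchor with the remaining probability. In both cases,
\begin{equation}\label{eq:u}
 u_{\vect x}(x)=|x|+\eta\,\Phi(x),\qquad \Phi(0)=C_2\,N(0).
\end{equation}

\subsection{Truthfulness and approximation ratio}

We first show that the value $\Gamma(x,r)$ can only grow with the scale $r$.

\begin{lemma}\label{lem:mono}
For every profile with $H>0$ and every $x$, the function $\Gamma(x,r)$ is
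nondecreasing in $r$ for $r\ge H$.
\end{lemma}

\begin{proof}
Differentiate $W(x,r,y)$ in $r$. As $|V|\le r$, the cutoff contributes at most
$2\sup|\nabla\chi|$ in absolute value, and it contributes only when
$|x-y|\le2\sigma r$. In that region,
$B\,\partial_r|x-y|_{\sigma r}\ge A/\sqrt5\ge2\sup|\nabla\chi|$. Also
$\partial_rV(x,\sigma r,e)\ge-\partial_r|x|_{\sigma r}$. Hence
\[
 \partial_rW\ge-(B+1)\,\partial_r|x|_{\sigma r},
\]
which is compensated by the first term of $S$. Next,
$\int|\partial_r\omega|\,ds=\int|\varphi'|/(Lr)$. By~\eqref{eq:Wbound}
and~\eqref{eq:L}, differentiating $\omega$ contributes at least $-\kappa$, which is
compensated by the last term of $S$. The middle term of $S$ is increasing in $r$.
\end{proof}

\begin{lemma}\label{lem:truthful}
The Witness mechanism is truthful.
\end{lemma}

\begin{proof}
We mark with a prime the quantities computed after a lie. If all reports of the
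truthful profile coincide, every agent has cost $0$. So we assume that $H>0$.

\emph{The anchor.} Suppose that agent 1 is located at $p$ and reports $a$. Her
truthful cost is $\eta C_2N(p)$. By~\eqref{eq:u} and the Lipschitz bounds on $\Phi'$
and $N'$, her cost after the lie is at least
\[
 (1-2\eta M)|p-a|+\eta C_2N'(a)\ge(1-2\eta M-\eta C_2)|p-a|+\eta C_2N'(p).
\]
This is at least $\eta C_2N(p)$, by the choice of $\eta$ and Lemma~\ref{lem:peak}(a).

Now consider an agent $i\ge2$ located at $x$. Her lie does not move the origin, so
we must show that $\Phi(x)\le\Phi'(x)$. As $|x|\le2H$, we have
$\Phi(x)=\Gamma(x,N(x))$.

\emph{Case 1: $H'>0$ and $|x|\le RH'$.} Let $r=N'(x)$. Then $r\ge N(x)\ge H$ by
Lemma~\ref{lem:peak}(a), and Lemma~\ref{lem:mono} gives $\Phi(x)\le\Gamma(x,r)$.
Since $\Phi'(x)=\Gamma'(x,r)$, it suffices to prove that
\begin{equation}\label{eq:compare}
 W(x,r,y_s)\le W(x,r,y'_s)\le W'(x,r,y'_s)
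\end{equation}
for every $s<|x|$ in the support of $\omega(\cdot,r)$. Both witnesses exist for such
an $s$, because $s<|x|$ and $s\le2Re^{-L}H'\le H'/2$.

The second inequality in~\eqref{eq:compare} follows from Lemma~\ref{lem:peak}(b). For
the first, suppose that some agent preceding $i$ has a report of norm greater than
$s$. Then $y_s=y'_s$, and there is nothing to prove. Otherwise $y_s=x$, and for
every $y\ne0$,
\[
 W(x,r,y)-W(x,r,x)=\Bigl(1-\chi\Bigl(\frac{x-y}{\sigma r}\Bigr)\Bigr)
 V\Bigl(x,\sigma r,\frac y{|y|}\Bigr)+B\bigl(|x-y|_{\sigma r}-\sigma r\bigr).
\]
If $|x-y|\le\sigma r$, the first term vanishes and the second is nonnegative. If
not, the second term is at least $(\sqrt2-1)Ar\ge r\ge|V|$. This
proves~\eqref{eq:compare}.

\emph{Case 2: $H'=0$ or $|x|>RH'$.} Here $x\ne0$, and we scale so that $|x|=1$. Then
$H'\le1/R$, so all other reports have norm at most $2/R$. By~\eqref{eq:box},
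$N(x)\le(1+4/R)/\sqrt2\le3/4$. The first two terms of $S(x,N(x))$ are therefore
nonpositive, and $S(x,N(x))\le-\kappa/4$.

Apply Lemma~\ref{lem:peak}(b), comparing the truthful report with the report $0$. This
gives $V(x,\zeta,e)\le2/R$ for all $\zeta>0$ and all $e$. Every witness is $x$
itself or has norm at most $2/R$, so $W(x,N(x),y_s)\le2(1+B)/R\le4B/R$. Using
Lemma~\ref{lem:realize}(b), we conclude that
\[
 \Phi(x)\le\frac{4B}R-\frac\kappa4=-\frac{11B}R\le-10BH'\le\Phi'(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ub}]
By Lemma~\ref{lem:truthful}, only the ratio remains to be bounded. The mechanism is
optimal when $\OPT=0$, so we scale to $\OPT=1$. Let $c$ be the optimal facility. Then
$|c|\le1$ and $1\le H\le\sqrt2$. Both $N(0)$ and $N(c)$ lie in $[1,2]$.

If $|c|\le1-\tau$, then $\Phi(c)\le\Phi(0)\le2C_2$, and so
$u_{\vect x}(c)\le1-\tau/2$.

Suppose now that $|c|>1-\tau$, and let $\zeta=\sigma N(c)\le2\sigma$. Every threshold
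$s$ in the support of $\omega(\cdot,N(c))$ lies in $[e^{-2L},1/4]$. Hence
$\chi(c/s)=0$, and the witness $y=y_s$ exists. From $|y-c|\le1$, we get
\[
 2\ip cy\ge|y|^2+|c|^2-1\ge e^{-4L}-2\tau\ge0 .
\]
Lemma~\ref{lem:gain} then gives $V(c,\zeta,y/|y|)\le-\gamma+3\tau+2\sigma\le-\gamma/2$.
We claim that
\[
 W(c,N(c),y)\le-\gamma/2+B\tau .
\]
If $|c-y|\ge2\zeta$, the cutoff in $W$ is inactive, and
$|c-y|_\zeta-|c|_\zeta\le\tau$, which proves the claim. Otherwise, the first term of
$W$ is nonpositive, and the second is at most $B(3\zeta-1/2)\le-B/4\le-\gamma/2$.

It remains to bound $S$. We have
$E_\epsilon(c)\le\epsilon^2N(c)^2/(2|c|)\le4\epsilon^2$, and so
\[
 S(c,N(c))\le8A\sigma+4C_1|I|+2\kappa\le\frac{3\gamma}{16}.
\]
Since $B\tau\le\gamma/16$, we obtain $\Phi(c)\le-\gamma/4$, and therefore
$u_{\vect x}(c)\le1-\eta\gamma/4$.

By~\eqref{eq:center}, the ratio is at most $2-\varepsilon_0$, with
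$\varepsilon_0=\min(\tau/2,\eta\gamma/4)$.
\end{proof}

The mechanism can be made anonymous by ordering the agents uniformly at random. This
preserves both truthfulness and the ratio.

\end{document}
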